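\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Z{{\mathbb{Z}}}
\newcommand{\Win}{\operatorname{Win}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Gray codes for Kneser graphs with polynomial delay: seat numbers of the periodic box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merino, M\"utze and Namrata proved that every connected Kneser graph $K(n,k)$ other than the Petersen graph has a Hamilton cycle. They asked whether such a cycle can be generated in time polynomial in $n$ and $k$ per vertex. We answer this question affirmatively for all parameters. We construct a Hamilton cycle on which the two neighbours of any vertex can be computed, from that vertex alone, in time polynomial in $n$. For $n\ge 2k+3$ the cycle is glued from orbits of the periodic box-ball system. The carrier with seat numbers of Mucciconi, Sasada, Sasamoto and Suda lets us choose one gluing place on each orbit without traversing the orbit. The two remaining families are treated by local versions of earlier constructions. The result extends to all connected generalized Johnson graphs other than the Petersen graph.
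\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge1$ and $n\ge 2k+1$, and put $d:=n-2k$. The Kneser graph $K(n,k)$ has the $k$-subsets of $\Z_n$ as vertices, and two of them are adjacent when they are disjoint. We read a vertex $x$ as a configuration of $k$ balls on a ring, or as an $n$-periodic sequence $x:\Z\to\{0,1\}$. The periodic box-ball system (BBS) \cite{TS,YT} moves the balls by means of a carrier, which travels round the ring and acts as follows:
\begin{itemize}
\item at an occupied site, it takes the ball;
\item at an empty site, it leaves a ball if it has one;
\item at any other site it does nothing, and such a site is called a \emph{record}.
\end{itemize}
The load of the carrier after site $i$ is
\[
W(i)=\max_{j\le i}\sum_{l=j+1}^{i}(2x(l)-1),
\]
and there are $d$ records in a period. We write $Tx$ for the set of sites at which a ball is left. The map $T$ commutes with rotations and is a bijection, whose inverse is given by a carrier travelling the other way. Since $x\cap Tx=\emptyset$, the orbits of $T$ are disjoint cycles that cover $K(n,k)$.

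It was conjectured in the 1970s that $K(n,k)$ is Hamiltonian unless it is the Petersen graph $K(5,2)$. M\"utze, Nummenpalo and Walczak \cite{MNW} proved this for $d=1$, and a construction of Johnson \cite{J} then gives $d=2$. Merino, M\"utze and Namrata \cite{MMN} settled the cases $d\ge3$ by gluing the cycles of a parenthesis matching map, which is exactly $T$. More recently, Brada\v{c} and Janzer \cite{BJ} obtained stronger existence results in a range of parameters by expansion methods.

The proof in \cite{MMN} gives an algorithm whose running time is polynomial in the number $\binom nk$ of vertices. In their subsection on algorithmic considerations, the authors leave open whether a Hamilton cycle can be generated in time polynomial in $n$ and $k$ per vertex. Efficient algorithms are known for the middle levels graph \cite{MNu} and for Schrijver graphs \cite{MN}, and \cite{MN} records again that none is known for Kneser graphs. As far as we know, the question has remained open. In a Schrijver graph $T$ is a rotation, so an orbit has at most $n$ vertices and can be inspected. In a Kneser graph an orbit can be far too long for this. An algorithm which enters it at an arbitrary vertex must nevertheless know where it is glued to the others.

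Our solution for $d\ge3$ has two ingredients.
\begin{enumerate}
\item[(i)] We use the carrier with seat numbers of \cite{MSSS} to attach to each orbit a \emph{window}. This is a subset of polynomial size that can be listed from any vertex of the orbit. Membership in a window depends only on what happens at the seats $2,3,\dots$, see Proposition \ref{prop:win}.
\item[(ii)] We give four rules which select a gluing $4$-cycle from the window of each orbit. The last property in (i) guarantees that following these rules never leads back to the same orbit, see Lemma \ref{lem:forest}.
\end{enumerate}
The $4$-cycles, the idea of waiting until a smallest soliton reaches a fixed site, and the final gluing of the one-soliton orbits come from \cite{MMN}. The windows and the selection rules are new, and our proof for $d\ge3$ uses no result of \cite{MMN}. For $d=1$ we check that the construction of \cite{MNW} can be evaluated locally. For $d=2$ we combine it with the pairing of the ground set used in \cite{J}.

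\subsection{Outline}
In Section \ref{sec:main} we define seat numbers on a ring and state the results. Section \ref{sec:seat} constructs the windows. Section \ref{sec:glue} proves Theorem \ref{thm:main} for $d\ge3$. Section \ref{sec:sparse} treats $d=1,2$ and proves Theorem \ref{thm:johnson}. The construction needed for $d=1$ is given in Appendix \ref{app}.

\section{Main results}\label{sec:main}

\subsection{Seat numbers on a ring}
Following \cite{MSSS}, we number the seats of the carrier by $1,2,\dots$. A ball that is picked up takes the lowest free seat. A ball that is put down is taken from the lowest occupied seat. All seats are free at a record, so this rule is unambiguous on the ring. The \emph{seat number} of a site which is not a record is the number of the seat used there.

We call a site a \emph{slot} if it is a record or has seat number at least $2$. These are the $1$-slots of \cite{FNRW}. Let $\Phi x$ be the periodic sequence obtained by reading $x$ at its slots. It is defined up to a shift. Figure \ref{fig} shows an example with $\Phi x=1100000$.

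\begin{figure}[h]
\begin{tabular}{r|ccccccccccccc}
$i$&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$x(i)$&1&\bf1&\bf1&0&1&0&\bf0&\bf0&\bf0&1&0&\bf0&\bf0\\
seat&1&2&3&1&1&1&2&3&--&1&1&--&--\\
$Tx(i)$&\bf0&\bf0&\bf0&1&0&1&\bf1&\bf1&0&\bf0&1&0&\bf0
\end{tabular}
\caption{An edge of $K(13,5)$. The seat numbers refer to $x$, dashes are records, and slots are printed in bold.}\label{fig}
\end{figure}

We write $O(x)$ for the orbit of $x$ under $T$, and $[x]$ for the \emph{necklace} of $x$, that is, its class under rotations.

\begin{proposition}[Windows]\label{prop:win}
To every orbit $O$ in $K(n,k)$ one can attach a set $\Win(O)\subset O$ with the following properties.
\begin{enumerate}
\item[(i)] Given any $x\in O$, the set $\Win(O)$ can be listed in time polynomial in $n$.
\item[(ii)] For some $x\in O$, it contains $x,Tx,\dots,T^{n^3}x$.
\item[(iii)] If $x\in\Win(O(x))$ and $[\Phi y]=[\Phi x]$, then $y\in \Win(O(y))$.
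\end{enumerate}
\end{proposition}

\subsection{Local Hamilton cycles}
Consider a family of Hamilton cycles, one for each admissible choice of parameters. We call the cycles \emph{local} if one deterministic algorithm, given the parameters and a vertex, returns the two neighbours of that vertex on the cycle in time polynomial in $n$.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $n\ge 2k+1$ with $(n,k)\ne(5,2)$, the graph $K(n,k)$ has a local Hamilton cycle.
\end{theorem}

To traverse a local cycle, it suffices to remember the current and the previous vertex. Hence the $k$-subsets of an $n$-set can be listed cyclically, with consecutive sets disjoint, using polynomial initialization time, polynomial memory and polynomial worst-case delay.

In the generalized Johnson graph $J(n,k,h)$, two $k$-subsets of an $n$-set are adjacent when they share exactly $h$ elements. We assume $0\le h<k$ and $n\ge 2k-h$, with strict inequality if $h=0$. These graphs are Hamiltonian, except for the Petersen graph $J(5,2,0)\cong J(5,3,1)$ \cite[Theorem 2]{MMN}.

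\begin{theorem}\label{thm:johnson}
Every such graph $J(n,k,h)$, other than the Petersen graph, has a local Hamilton cycle.
\end{theorem}

\begin{remark}
The degree of our polynomial is large, and we have not tried to reduce it. In particular, we do not obtain the constant delay asked for in \cite{MNW} when $d=1$.
\end{remark}

\section{Seat numbers and windows}\label{sec:seat}

In this section $d\ge1$, and configurations without balls are allowed.

\subsection{Basic properties}
The word between two consecutive records is a possibly empty Dyck word, which we call a \emph{block}. Conversely, if a set of zeros cuts the cyclic word $x$ into Dyck words, then it is the set of records. Each block is uniquely a concatenation of words $1E0$ with $E$ a Dyck word, and we call these words the \emph{trees} of $x$. The \emph{height} of a tree or block is the maximal load on it, and $H(x):=\max W$. A \emph{run} is a maximal interval on which $x$ is constant.

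The first lemma is a ring version of the flip relation between $(\ell,\downarrow)$-seats of $x$ and $(\ell,\uparrow)$-seats of $Tx$ in \cite[Proposition 3.1]{MSSS}. The map $\Phi$ is the $1$-skip map of \cite{S}, and on necklaces it is the $10$-elimination of \cite{MIT}.

\begin{lemma}\label{lem:slot}
Let $x$ have $m\ge1$ runs of ones in a period. Let $\dots<i(0)<i(1)<\cdots$ be its slots, and put $x'(u):=x(i(u))$.
\begin{enumerate}
\item[(i)] A site $i$ is a slot if and only if $x(i)=x(i-1)$. The sequence $x'$ has period $p=n-2m$, with $k-m$ balls in a period, and $H(x')=H(x)-1$. Moreover, $i(u)$ is a record of $x$ if and only if $u$ is a record of $x'$.
\item[(ii)] The slots of $Tx$, in increasing order, are the sites $i(u)+\mathbf 1_{\{u\text{ is a record of }x'\}}$. The value of $Tx$ at the $u$-th of them is $Tx'(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Seat $1$ is occupied after site $i$ exactly when $x(i)=1$. So it is used at $i$ exactly when $x(i)\neq x(i-1)$, which happens at $m$ ones and $m$ zeros in a period. At an occupied slot seat $1$ is already taken, and at an empty slot it is already free. Hence the seats $2,3,\dots$ act on $x'$ as a carrier with seat numbers. This gives the claim about records. It also gives the claim about $H$, which is the largest seat number that is used.

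(ii) We have $Tx(j-1)=Tx(j)=1$ exactly when $j$ is an empty slot of $x$ which is not a record. We have $Tx(j-1)=Tx(j)=0$ exactly when both sites are balls or records of $x$. A record never follows a ball, so this means that either $j$ is an occupied slot of $x$, or $j-1$ is a record. These three cases give the stated positions and values. The order is preserved because a slot that immediately follows a record is itself a record.
\end{proof}

By induction on the number of balls, $H(Tx)=H(x)$. For $t\ge0$, let $R_t(x;i)$ be the number of times $0\le\tau<t$ at which $i$ is a record of $T^\tau x$. Iterating Lemma \ref{lem:slot}, we find that the slots $i_t(u)$ of $T^tx$ satisfy
\begin{equation}\label{eq:pos}
i_t(u)=i(u)+R_t(x';u),\qquad T^tx(i_t(u))=T^tx'(u).
\end{equation}
A slot moves from $i$ to $i+1$ exactly when $i$ is a record, and slots make no other moves. Therefore
\begin{equation}\label{eq:R}
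R_t(x;i)=\max\{u:\ i(u)\le i\}-\max\{u:\ i_t(u)\le i\}.
\end{equation}
In particular, if $S_t(j,i)$ is the number of slots of $T^tx$ in $(j,i]$, then
\begin{equation}\label{eq:diff}
R_t(x;i)-R_t(x;j)=S_0(j,i)-S_t(j,i).
\end{equation}
The last identity also holds when $x$ has no balls.

\begin{lemma}\label{lem:record}
Every site is a record of $T^\tau x$ for some $0\le\tau<n^2$.
\end{lemma}

\begin{proof}
Put $t=n^2$. The numbers $R_t(x;i)$ in a period add up to $dt\ge n^2$. By \eqref{eq:diff}, any two of them differ by at most $n-1$. So none of them is zero.
\end{proof}

If $x$ has a ball, let $s(x)$ be the length of its shortest run. A \emph{launch} of $x$ is a tree $1^s0^s$, with $s=s(x)$, which immediately follows a record.

\begin{lemma}\label{lem:launch}
We have $s(Tx)=s(x)$. For every site $j$ there is $\tau<n^3$ such that $T^\tau x$ has a launch with one of its ones at $j$.
\end{lemma}

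\begin{proof}
Let $[q,q+s-1]$ be a run of length $s=s(x)$. The two adjacent runs have length at least $s$.

Suppose that $q-1$ is not a record. On $[q-s,q+2s-1]$ we see $1^s0^s1^s$ or $0^s1^s0^s$. None of these sites is a record: the $s$ zeros after $s$ ones are not records, and a zero that follows a record is a record. So $[q,q+s-1]$ is also a run of $Tx$.

Suppose that $q-1$ is a record. Then a launch starts at $q$, and $q+2s$ is a ball or a record. So $[q+s,q+2s-1]$ is a run of $Tx$.

In both cases $s(Tx)\le s(x)$, and equality holds because the orbit is finite. We can thus follow the run in time. By Lemma \ref{lem:record}, launches occur successively at $q,q+s,q+2s,\dots$, and the $l$-th occurs before time $ln^2$. The ones of the first $n$ launches cover the ring.
\end{proof}

\subsection{Proof of Proposition \ref{prop:win}}
We first compute the evolution over long times. The initial value problem for the periodic BBS was solved in \cite{KTT,MIT}; we need only the following consequence of \eqref{eq:pos} and \eqref{eq:R}.

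Given $x$ and $t$, we can compute $T^tx$ and $R_t(x;\cdot)$ in time polynomial in $n$ and $\log (t+2)$. Indeed, if $x$ has no balls, then $T^tx=x$ and $R_t\equiv t$. Otherwise we compute $T^tx'$ and $R_t(x';\cdot)$ recursively. Then \eqref{eq:pos} gives the slots of $T^tx$ and the values there. This determines $T^tx$, since the letters alternate between consecutive slots. Finally \eqref{eq:R}, together with $i_t(u+p)=i_t(u)+n$, gives $R_t(x;\cdot)$. There is one recursive call on each of at most $k$ levels, and all integers are $O(t+n)$.

Next, let $Q(x)$ be the least $t>0$ with $[T^tx]=[x]$, and put $Q':=Q(x')$. By \eqref{eq:pos} we have $[\Phi T^tx]=[T^tx']$, so $Q'$ divides $Q(x)$. Since $T^{Q'}x'$ is a rotation of $x'$, we have $T^{t}x'=x'$ for $t=pQ'$. For this $t$, the identity \eqref{eq:diff} applied to $x'$ shows that $R_t(x';\cdot)$ is constant. By \eqref{eq:pos}, $T^tx$ is then a rotation of $x$. Hence
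\[
Q(x)\le pQ',\qquad T^{npQ'}x=x,
\]
and by induction $Q(x)\le n^k$. It follows that, whenever $[T^{t}x']=\nu$,
\begin{equation}\label{eq:fibre}
\{y\in O(x):\ [\Phi y]=\nu\}=\{T^{t+jQ'}x:\ 0\le j<np\}.
\end{equation}
Given $Q'$ and $t\le n^k+n^3$, this set can be listed in polynomial time.

We now define a necklace $b(x)$ recursively. If $x$ has no balls, put $b(x):=[x]$. Otherwise, let $b(x)$ be the lexicographically least necklace $[y]$ with $y\in O(x)$ and $[\Phi y]=b(x')$. By induction, $b(x)$ depends only on the orbit of $[x]$ under $T$.

Suppose that we know $Q'$ and a time $t'<Q'$ with $[T^{t'}x']=b(x')$. Then we find $Q(x)$ by testing $Q',2Q',\dots,pQ'$. We find $b(x)$, and a time $t<Q(x)$ with $[T^tx]=b(x)$, from \eqref{eq:fibre}. So all these data are computable in polynomial time. Define
\[
\Win(O):=\{y\in O:\ [\Phi y]=T^\tau b(\Phi y)\text{ for some }0\le\tau\le n^3\}.
\]
The necklace $b(\Phi y)$ is the same for all $y\in O$. Thus $\Win(O)$ is a union of $n^3+1$ sets of the form \eqref{eq:fibre}, which proves (i). Any $x\in O$ with $[\Phi x]=b(\Phi x)$ satisfies (ii). The defining condition involves only $[\Phi y]$, which proves (iii). \qed

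\section{Gluing the orbits}\label{sec:glue}

\subsection{Switches}
Let $\mathcal C$ be a family of disjoint cycles covering a graph, where a doubled edge counts as a cycle. A \emph{switch} is a sequence of $r\ge2$ edges $a_1b_1,\dots,a_rb_r$ of $\mathcal C$ such that $b_i$ is adjacent to $a_{i+1}$, with indices modulo $r$. To perform it is to replace these edges by the edges $b_ia_{i+1}$.

Given a set of switches, join each switch to the cycle containing each of its edges. We call the set a \emph{spanning tree} if this bipartite multigraph is a tree and no edge of $\mathcal C$ occurs twice. The following fact is standard.

\begin{lemma}\label{lem:switch}
Performing all switches of a spanning tree gives a Hamilton cycle. This cycle is local if, given a vertex, we can compute in polynomial time its two edges in $\mathcal C$ and the switches that contain them.
\end{lemma}

\begin{proof}
Perform the switches one at a time. The $r$ edges of the next switch are still present and lie on $r$ different current cycles. Deleting them leaves $r$ paths, which the new edges join into one cycle. The second claim is immediate.
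\end{proof}

In the rest of this section $d\ge3$, and $\mathcal C$ consists of the orbits of $T$.

\subsection{Connectors}
Let $A$ be a tree of $x$, with first site $a$ and last site $\bar a$. Let $E$ be a block not containing $A$, bounded by the consecutive records $c$ and $\bar c$. Put $y:=x-a+c$, meaning that the ball at $a$ is moved to $c$. We say that $y$ is obtained by \emph{opening} $A$ and \emph{closing} $E$, and we call $\{x,y\}$ a \emph{connector}.

In $y$, the sites $a,\bar a$ are consecutive records, and $c,\bar c$ are the ends of a tree $1E0$. All other records are unchanged. Hence
\begin{equation}\label{eq:conn}
Ty=Tx-\bar a+\bar c,
\end{equation}
and $x$ is obtained from $y$ by an operation of the same kind. The next lemma shows that connectors with a common vertex can be used together.

\begin{lemma}\label{lem:star}
Let $\{y,u_1\},\dots,\{y,u_m\}$ be distinct connectors. After a reordering of the $u_i$, computable in polynomial time, the edges $(Ty)y,(Tu_1)u_1,\dots,(Tu_m)u_m$ form a switch.
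\end{lemma}

\begin{proof}
By \eqref{eq:conn}, $u_i\subset y\cup\{c_i\}$ and $Tu_i\subset Ty\cup\{\bar c_i\}$, where $c_i$ is a record of $y$ and $\bar c_i$ is the next record. Records of $y$ lie neither in $y$ nor in $Ty$. So $y\cap Tu_i=u_i\cap Ty=\emptyset$, and $u_i\cap Tu_j=\emptyset$ whenever $c_i\ne\bar c_j$.

Number the records $r_1,\dots,r_d$ in cyclic order. If some record is not among the $c_i$, choose the numbering so that $r_d$ is such a record. Sort the $u_i$ by the index of $c_i$. Then $c_i=\bar c_{i+1}$ would force $c_i=r_1$ and $c_{i+1}=r_d$. This is impossible if $r_d$ does not occur. If all records occur, it is impossible because $d\ge3$.
\end{proof}

\subsection{One connector for each orbit}
The \emph{intervals} $I_a:=\{a,\dots,a+k-1\}$ satisfy $TI_a=I_{a+k}$, so they form $\gcd(n,k)$ orbits. We will select a connector for each of the other orbits.

Call $x$ \emph{marked} if it is not an interval and has a launch $B=1^s0^s$ that contains site $0$, among its ones if $s$ is odd and among its zeros if $s$ is even. Apply Lemma \ref{lem:launch} with $j=0$ or $j=-s$. By Proposition \ref{prop:win}(ii), the window of every non-interval orbit contains a marked vertex.

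A marked vertex has a tree other than $B$. Every tree starts with a whole run of ones, and so has height at least $s$. Therefore
\begin{equation}\label{eq:other}
\text{a marked vertex $x$ has a tree of height $H(x)$ other than $B$.}
\end{equation}
If $s=1$, then $B$ occupies the sites $0,1$, and $-1$ is a record.

Call $x$ \emph{special} if $k\ge2$ and $x$ reads $10\,00\,D\,0^{d-2}$ from site $-2$ on, where $D$ is a Dyck word. Then $D$ is the block on $[2,2k-1]$, the sites $0,1$ are records, $H(x)$ is the height of $D$, and $s(x)=1$.

Let $O$ be a non-interval orbit, with invariants $H$ and $s$. We apply the first applicable rule below, and make all remaining choices lexicographically. The rule selects a \emph{source} $x\in\Win(O)$ and a \emph{target} $y$ such that $\{x,y\}$ is a connector.
\begin{enumerate}
\item[(R1)] Suppose $s\ge2$. Take a marked $x$. Open $B$, and close the block preceding the block of $B$.
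\item[(R2)] Suppose the window contains a marked $x$ with at least two nonempty blocks.
\begin{enumerate}
\item[(a)] If some block of height $H$ does not contain $B$, open $B$ and close that block.
\item[(b)] Otherwise, open a tree outside the block of $B$, and close the block of $B$.
\end{enumerate}
\item[(R3)] Suppose the window contains a special $x$. Open the tree at $-2,-1$, and close $D$.
\item[(R4)] Otherwise take a marked $x$. It reads $10\,D\,0^d$ from site $0$ on. Open $B$, and close the empty block between $-2$ and $-1$.
\end{enumerate}
We call $O(y)$ the \emph{parent} of $O$. By Proposition \ref{prop:win}(i), the selected connector can be computed in polynomial time from any vertex of $O$.

\begin{lemma}\label{lem:forest}
Starting from any orbit and passing repeatedly to the parent, we reach an interval orbit.
\end{lemma}

\begin{proof}
Under (R1), the target contains the tree $1^{s-1}0^{s-1}$, so $s(y)<s$. Also $H(y)\ge H$ by \eqref{eq:other}. Under (R2) and (R3) we close a block of height $H$, so $H(y)=H+1$.

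Under (R4) the target is special, with $H(y)=H$ and $s(y)=1$. By Lemma \ref{lem:slot}(i), $\Phi$ shortens each run by one letter, so on necklaces it deletes all factors $10$. Hence $[\Phi y]=[\Phi x]$. By Proposition \ref{prop:win}(iii), the special vertex $y$ lies in the window of its own orbit. The parent therefore uses (R2) or (R3).

Thus the pair $(H,-s)$ increases lexicographically within every two steps, as long as no interval orbit has been reached. This pair takes finitely many values.
\end{proof}

\begin{lemma}\label{lem:stars}
Every selected connector has a vertex that lies in no other selected connector. If an interval $I_a$ lies in a selected connector, then $a\in\{1,\dots,d\}$ modulo $n$.
\end{lemma}

\begin{proof}
We first show that no target $y$ is marked.
\begin{itemize}
\item Under (R2a), (R3) and (R4), site $0$ is a record of $y$.
\item Under (R2b), site $0$ lies in the only tree of $y$ of height $H(y)$. So $y$ is not marked, by \eqref{eq:other}.
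\item Under (R1), site $0$ either is a record of $y$, or lies in the tree $1^{s-1}0^{s-1}$ and carries the same letter as before. Since $s-1$ and $s$ have opposite parities, this is the wrong letter for a marked vertex.
\end{itemize}
Sources of different orbits are distinct. Hence under (R1), (R2) and (R4) the source, being marked, lies in no other selected connector.

Now let $y$ be a target under (R3). It has a single tree, which starts at site $1$, and $0$ is a record. All sources, and all targets under (R1) and (R4), have at least two trees. A target under (R2a) has a record at $1$, and a target under (R2b) has a ball at $0$. Finally, a target under (R3) determines its source. So $y$ lies in no other selected connector.

An interval has a single tree $1^k0^k$, so it can occur only as a target under (R2) or (R3). Under (R2b) the closed block contains at least two trees, by \eqref{eq:other}, so the target is not an interval. In the other cases $0$ is a record of $I_a$, which means $1\le a\le d$.
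\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $d\ge3$}
By Lemma \ref{lem:stars}, the selected connectors form vertex-disjoint stars. By Lemma \ref{lem:star}, each star gives a switch, and no edge $x(Tx)$ occurs in two of these switches. By Lemma \ref{lem:forest}, they join the orbits into a forest in which each tree contains exactly one interval orbit.

Let $g:=\gcd(n,k)$. For $d+1\le a\le d+g-1$, add the switch consisting of the edges
\[
I_aI_{a+k}\quad\text{and}\quad I_{a+2k+1}I_{a+k+1}.
\]
This is a switch because intervals whose indices differ by $k+1$ are disjoint. It joins the interval orbits of the residues $a$ and $a+1$ modulo $g$, so these $g-1$ switches join all interval orbits in a path. They use the edges $I_bI_{b+k}$ with
\[
b\in[d+1,d+g-1]\cup[d+k+2,d+k+g].
\]
Since $g\le k$, these values are distinct and lie in $[d+1,n]$. By Lemma \ref{lem:stars}, no star uses these edges. We have therefore obtained a spanning tree.

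It remains to check locality. A vertex $v$ lies in at most $kd$ connectors $\{v,u\}$. To decide which of them are selected, we compute the selected connectors of $O(v)$ and of each $O(u)$. Repeating this for each such $u$, we obtain the whole star containing $v$, and hence its switch. We do this for $v=x$ and $v=T^{-1}x$, which gives the switches through both edges at $x$. Lemma \ref{lem:switch} completes the proof. \qed

\section{The sparsest cases and generalized Johnson graphs}\label{sec:sparse}

\subsection{Odd graphs and their double covers}
Let $O_\ell:=K(2\ell+1,\ell)$. The middle levels graph $M_\ell$ has the vertices $(F,\pm)$, where $F$ is a vertex of $O_\ell$, and an edge $(F,+)(F',-)$ whenever $F\cap F'=\emptyset$. The \emph{hole} of such an edge is the unique element outside $F\cup F'$. Permutations of the ground set act transitively on the edges of $M_\ell$. We regard the single edge $M_0$, doubled, as a Hamilton cycle.

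\begin{proposition}\label{prop:odd}
For $\ell\ge3$, the graph $O_\ell$ has a local Hamilton cycle. For $\ell\ge0$, the graph $M_\ell$ has a local Hamilton cycle on which, for each element $i$, two edges with hole $i$ can be found in polynomial time.
\end{proposition}

The proof is in Appendix \ref{app}. Since $O_1$ is a triangle, this proves Theorem \ref{thm:main} for $d=1$.

\subsection{Proof of Theorem \ref{thm:main} for $d=2$}
The four graphs with $k\le4$ are Hamiltonian \cite[Theorem 1]{MMN}, so we may assume $k\ge5$. As in \cite{J}, we divide the ground set into pairs, and write it as $\{1,\dots,k+1\}\times\{+,-\}$. A set meets each pair in $0$, $1$ or $2$ elements, and we call the pair \emph{empty}, \emph{single} or \emph{full} accordingly. The \emph{pattern} of the set is the vector in $\{-1,0,1\}^{k+1}$ that records the sign at each single pair and is $0$ elsewhere.

\smallskip\noindent\emph{Pieces and nodes.}
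A $k$-set with $\ell$ full pairs has $\ell+1$ empty pairs, so its pattern $w$ has $2\ell+1$ zeros. The vertices with pattern $\pm w$ form a \emph{piece} of level $\ell$. It induces a copy of $M_\ell$ if $w\ne0$, and of $O_\ell$ if $w=0$. Each edge of a piece misses exactly one pair, which is its hole.

Suppose $k+1-2\ell\ge2$. A \emph{node} of level $\ell$ is a class $\pm v$ of patterns with $2\ell$ zeros. Let $\Gamma_\ell$ be the bipartite graph in which a piece $\pm w$ is adjacent to the nodes obtained by replacing a zero of $w$ by $\pm1$. Each zero of $w$ gives two distinct nodes.

Let $U$ be a $(k+1)$-set with pattern $v$, let $\bar U$ be its complement, and let $i$ be a single pair of $U$. Write $U^i$ and $\bar U^i$ for these sets with their element in pair $i$ removed. Then $e(U,i):=\bar U^iU^i$ is an edge with hole $i$ in a piece adjacent to $\pm v$. We use two facts about these edges.
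\begin{itemize}
\item We have $U^i\cap\bar U^j=\emptyset$ for all $i,j$. So any two or more of the edges $e(U,i)$, in any order, satisfy the adjacency condition for a switch.
\item Every edge with hole $i$ in a piece $\pm w$ is of the form $e(U,i)$ for each of the two nodes given by the zero $i$. To obtain $U$, add the appropriate element of pair $i$ to the end with pattern $w$.
\end{itemize}

\smallskip\noindent\emph{One level.}
Suppose that we are given a $(k+1)$-set $U_\ell$ whose pattern $v_0$ has $2\ell$ zeros. For a vertex $\pm z$ of $\Gamma_\ell$, put
\[
\rho(\pm z):=\min\{\|z-v_0\|_1,\ \|-z-v_0\|_1\}\le 2(k+1).
\]
Every vertex other than $\pm v_0$ has a neighbour with smaller $\rho$. To see this, take the representative $z$ attaining the minimum. If it is a piece, it vanishes at some coordinate where $v_0$ does not, and we copy that coordinate from $v_0$. If it is a node, it has a nonzero coordinate that differs from $v_0$, and we set it to zero. Taking the first such neighbour as the parent, we get a spanning tree of $\Gamma_\ell$ with root $\pm v_0$ and depth at most $2(k+1)$.

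Going down this tree, we give each node a set $U$ and each piece a Hamilton cycle. The root receives $U_\ell$.

Suppose that a node has received $U$, and consider its child piece at coordinate $i$. This piece receives a copy of the cycle of Proposition \ref{prop:odd}, permuted so that one of the two specified edges with some hole becomes $e(U,i)$. For each hole, we assign the two specified edges to the two nodes given by that hole, in such a way that the parent gets $e(U,i)$. Each child node then receives the set $U$ determined by the edge assigned to it.

In this way, distinct edges of $\Gamma_\ell$ correspond to distinct edges of the cycles. At each node of degree at least two in the tree, the edges corresponding to its tree edges form a switch. These switches are a spanning tree on the pieces of level $\ell$.

If $\ell\ge1$, we can also find a \emph{spare} edge, which occurs in none of these switches. Set two nonzero coordinates of $v_0$ to $0$, and one zero coordinate to $1$. The resulting piece has $\rho=3$. Restoring either of the two coordinates gives a neighbour with $\rho\le2$. One of these two neighbours is not the parent, and it cannot be a child. The edge assigned to it is spare.

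\smallskip\noindent\emph{Joining the levels.}
We proceed downwards from the top level $\ell=\lfloor k/2\rfloor$. If $k$ is odd, we choose $U_\ell$ in any fixed way. If $k$ is even, the top level is the single piece $O_\ell$ with $\ell\ge3$. We give it the cycle of Proposition \ref{prop:odd} and declare one of its edges spare.

Let $\tilde x x$ be the spare edge of level $\ell\ge1$, and let $j$ be its hole. Choose a full pair $i$ of $x$ and an empty pair $h\ne j$ of $x$, and put
\[
U=U_{\ell-1}:=x-(i,-)+(j,+)+(h,+).
\]
Its pattern has $2(\ell-1)$ zeros. We have $x\cap\bar U^i=\emptyset$. We also have $U^h\cap \tilde x=\emptyset$, because $U^h$ is contained in the union of $x$ and pair $j$. All neighbours of the root of $\Gamma_{\ell-1}$ are its children. Order the switch of the root so that $e(U,i)$ comes first and $e(U,h)$ comes last, and append the edge $\tilde xx$. The result is again a switch, and it attaches level $\ell-1$ to level $\ell$. Altogether we obtain a spanning tree on all pieces.

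The sets $U_\ell$ and the spare edges are computed in polynomial time, level by level. The cycle of a given piece, its assigned edges, and the sets of the adjacent nodes are computed by following paths of length at most $2(k+1)$ from the root. So Lemma \ref{lem:switch} applies. \qed

\subsection{Proof of Theorem \ref{thm:johnson}}
We make the induction of Chen and Lih \cite{CL}, as used in \cite{MMN}, local. The finitely many graphs with $n\le6$ are Hamiltonian by \cite[Theorem 2]{MMN}, so let $n\ge7$. If $h=0$, the graph is $K(n,k)$. If $n=2k-h$, complementation identifies it with $K(n,k-h)$. In both cases Theorem \ref{thm:main} applies.

Otherwise, split the vertices according to whether they contain a fixed element $\omega$. The two parts induce $J(n-1,k,h)$ and $J(n-1,k-1,h-1)$. Both are admissible, and neither is the Petersen graph. Take an edge $AB$ with $\omega\notin A\cup B$, and choose $a\in A\setminus B$, $b\in B\setminus A$ and $c\in A\cap B$. Put
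\[
A':=A-a+\omega,\qquad B':=B-b-c+a+\omega.
\]
Then $|B\cap A'|=|A'\cap B'|=|B'\cap A|=h$. Permute the cycles of the two parts so that they contain $AB$ and $A'B'$ respectively, and perform the switch formed by these two edges.

To compute the permutations, we need one edge of the cycle of each smaller graph. We tabulate such edges for the $O(n^3)$ parameter triples, in increasing order of the size of the ground set. With this table, a query makes a single recursive call at each step. So the total time is polynomial. \qed

\appendix

\section{Proof of Proposition \ref{prop:odd}}\label{app}

The cycle factor, the four basic switches and the recursive scheme below follow \cite{MNW}. We give the details in a bracket notation, in order to check that they can be evaluated locally.

\subsection{The cycle factor}
Let $G_\ell$ be the subgraph of the $2\ell$-cube induced by the words of weight $\ell$ and $\ell+1$. Add the edges $z\bar z$ for $z$ of weight $\ell$, where $\bar z$ is the complement. The resulting graph is isomorphic to $O_\ell$, through $z\mapsto z0$ in weight $\ell$ and $z\mapsto\bar z1$ in weight $\ell+1$. An edge that flips bit $i$ has hole $i$, and an added edge has hole $2\ell+1$.

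Let $D_\ell$ be the set of Dyck words of length $2\ell$, and let $\mu(z)$ be the reversed complement of $z$. Write $\br a:=1\mu(a)0$. Every nonempty Dyck word is uniquely $\br a b$ with Dyck words $a,b$. Define a path $P(x)$ from $x$ to $\bar x$ recursively. For the empty word it is a single vertex. The path $P(\br ab)$ visits
\begin{equation}\label{eq:path}
\br ab,\qquad\text{then }\ 1\mu(z)1b\ \ (z\in P(a)),\qquad\text{then }\ \overline{\br a}\,z\ \ (z\in P(b)).
\end{equation}
It flips each bit once. By \cite{MSW}, see also \cite[Section 2]{MNW}, the paths $P(x)$ with $x\in D_\ell$ partition the vertices of $G_\ell$. Closing them by the edges $x\bar x$, we cover $O_\ell$ by disjoint cycles of length $2\ell+1$, indexed by $D_\ell$.

The index of a vertex $y$ can be found in polynomial time. If $y$ is a Dyck word, it is its own index. Otherwise, if $y$ starts with $1$, it has the second form in \eqref{eq:path}, and $b$ is its longest Dyck suffix. If $y$ starts with $0$, it has the third form, and $\overline{\br a}$ is its shortest nonempty balanced prefix. In both cases one recursive call on $z$ finishes the computation.

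\subsection{The spanning tree}
Write $(x,t)$ for the $t$-th edge of $P(x)$. Put $o:=10$, $p_j:=o^j$ and $q_j:=\br o o^{j-2}$. For $j\ge2$, the following sets of edges are switches:
\begin{align*}
\alpha_j&:=\{(\br{q_j},5),\ (\br{p_j},1),\ (\br{p_{j-1}}o,2)\},\\
\beta&:=\{(\br{q_2},1),\ (oq_2,5),\ (p_3,2)\},\\
\gamma&:=\{(q_2q_2,2),\ (\br{q_3},1),\ (\br{\br{p_2}},5)\},\\
\delta&:=\{(\br{q_2},1),\ (\br{p_2},3),\ (oq_2,6),\ (p_3,2)\}.
\end{align*}
Indeed, by \eqref{eq:path} their edges, suitably ordered, are as follows. All words in the first line carry the prefix $1o^{j-2}$.
\begin{align*}
\alpha_j&:\ 00101,00111\mid 00110,10110\mid 10100,10101,\\
\beta&:\ 111000,111001\mid 011001,011011\mid 011010,111010,\\
\gamma&:\ 11011100,10011100\mid 10011101,10011001\mid 11011001,11011000,\\
\delta&:\ 111000,111001\mid110001,110011\mid010011,011011\mid011010,111010.
\end{align*}
Let $\tau$ be a switch and $a,b$ be Dyck words. By \eqref{eq:path}, the maps $z\mapsto\bar az$, $z\mapsto zb$ and $z\mapsto1\mu(z)1$ turn $\tau$ into switches $a\tau$, $\tau b$ and $\br\tau$. They send $(x,t)$ to $(ax,t+|a|)$, $(xb,t)$ and $(\br x,t+1)$, where $|a|$ is the length of $a$.

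Put $\mathcal T_0=\mathcal T_1:=\emptyset$, $\mathcal F_3:=\{\delta\}$ and $\mathcal G_4:=\{\alpha_2o,\alpha_3,\gamma,\br\beta\}$. Define the other families by
\begin{align*}
\mathcal G_\ell&:=q_2\mathcal T_{\ell-2}\cup\bigcup_{j=2}^{\ell-1}\ \bigcup_{b\in D_{\ell-1-j}}\bigl(\br{\mathcal F_j}b\cup\{\alpha_jb\}\bigr)&&(\ell\ge2,\ \ell\ne4),\\
\mathcal F_\ell&:=\mathcal G_\ell\cup o\mathcal T_{\ell-1}&&(\ell\ge2,\ \ell\ne3),\\
\mathcal T_\ell&:=\mathcal G_\ell\cup o\mathcal F_{\ell-1}\cup\{\beta o^{\ell-3}\}&&(\ell\ge3).
\end{align*}
The family $\mathcal T_2$ is never needed.

\begin{lemma}\label{lem:app}
The family $\mathcal G_\ell$ is a spanning tree on $D_\ell\setminus oD_{\ell-1}$, and $\mathcal T_\ell$ is a spanning tree on $D_\ell$. The family $\mathcal F_\ell$ consists of two trees covering $D_\ell$, one containing $p_\ell$ and the other $q_\ell$. It does not use the edges $(p_\ell,1)$, $(q_\ell,3)$ and $(q_\ell,4)$.
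\end{lemma}

\begin{proof}
We use induction on $\ell$. The claims for $\mathcal F_3$ and $\mathcal G_4$ are checked by inspection.

In $\mathcal G_\ell$, the first term spans $\br oD_{\ell-2}$. For $j\ge2$, the family $\br{\mathcal F_j}b$ covers $\br{D_j}b$ by two trees. The switch $\alpha_jb$ attaches both of them to the word $\br{p_{j-1}}ob$, whose first bracket is shorter. This gives a tree. The claim about the two trees of $\mathcal F_\ell$ follows. In $\mathcal T_\ell$, the switch $\beta o^{\ell-3}$ joins $\mathcal G_\ell$ to the two trees of $o\mathcal F_{\ell-1}$, through $oq_{\ell-1}$ and $op_{\ell-1}$.

We check that no edge occurs twice. Switches inherited from smaller families use an edge $(\br ab,t)$ only with $2\le t\le|a|+1$ if $|a|\ge4$, and only with $t>|a|+2$ if $|a|\le2$. The edges of the new switches $\alpha_jb$ and $\beta o^{\ell-3}$ are pairwise distinct. Those which fall in these ranges are
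\[
(\br{q_j}b,5),\qquad(\br{p_{j-1}}ob,2)\ \ (j\ge3),\qquad(oq_{\ell-1},5).
\]
They are images of $(q_j,4)$, $(p_{j-1},1)$ and $(q_{\ell-1},3)$, which are unused by induction. The switch $\beta o$ shares no edge with $\mathcal G_4$. Finally, $\mathcal F_\ell$ uses $(p_\ell,t)$ only for $t\ge2$, and $(q_\ell,t)$ only for $t=2$ or $t>4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:odd}}
To list the switches of $\mathcal T_\ell$ that meet the cycle of $\br ab$, we inspect a bounded number of new switches and make at most one recursive call, on $a$ or on $b$. This takes polynomial time. By Lemmas \ref{lem:switch} and \ref{lem:app}, $O_\ell$ has a local Hamilton cycle for $\ell\ge3$.

Still for $\ell\ge3$, consider the double cover $M_\ell$ of $O_\ell$. Each cycle of our factor has odd length, so it lifts to a single cycle. The bipartite graph $G_\ell$ lifts to two disjoint copies. Performing the switches of $\mathcal T_\ell$ in the first copy gives a local Hamilton cycle of $M_\ell$. The second copies of $P(p_\ell)$ and $P(q_\ell)$ are untouched, and they supply two edges with each hole $i\le2\ell$. The two lifts of the edge $p_\ell\overline{p_\ell}$ are also untouched, and they have hole $2\ell+1$.

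The claim for $M_0$ holds by convention. The hexagon $M_1$ and the Desargues graph $M_2$ are Hamiltonian. In each of them the edges with a given hole form a cut, so every Hamilton cycle contains at least two such edges. \qed

\end{document}
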